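# Generators and relations for vector-valued Picard modular forms of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cléry and van der Geer determined modules of vector-valued Picard modular forms of level $\sqrt{-3}$, weight $(j,k)$ and character $\det^\ell$ for some $j\le4$. We treat all $j$. For $\ell\not\equiv j \pmod 3$ we give a free resolution with explicit ranks, and we prove that it is minimal when $j\not\equiv1\pmod 3$. For all $\ell$ and all $j\ge2$ we show that the module is generated in weights $k\le9$. We also list all the free modules. The main tool is a triple of forms of weight $(3,0)$ that exist only in characteristic $3$.

## 1. Introduction

Let $\Gamma=\Gamma[\sqrt{-3}]\subset U(2,1;\mathbb Z[e^{2\pi i/3}])$ act on the complex ball $B$. In the notation of [CG1], put
$$M^\ell_{j,k}=M_{j,k}(\Gamma,{\det}^\ell),\qquad \mathcal M_j^\ell=\bigoplus_kM^\ell_{j,k},\qquad \ell\in\{0,1,2\}.$$
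Congruences between $j,k,\ell$ are taken modulo $3$. Only weights $k\equiv j$ occur, and if $\ell\not\equiv j$ then every form is a cusp form.

By work of Feustel and Holzapfel, $S=\mathcal M_0^0$ is a polynomial ring in three forms of weight $3$. Each $\mathcal M^\ell_j$ is a graded $S$-module of rank $j+1$. We write $S(-k)$ for the free module with one generator of weight $k$.

### Previous results

Theorem 1.1 of Cléry and van der Geer [CG1] is the resolution
$$0\to S(-10)\to S(-7)^3\to\mathcal M_1^0\to0 .$$
The same paper shows that $\mathcal M_1^1$, $\mathcal M_1^2$, the three $\mathcal M_2^\ell$ and $\mathcal M_3^0$ are free. In [CG2] the authors used invariant theory to find generators of modules with $j=4$.

Bergström and van der Geer [BG] obtained dimension formulas from Riemann–Roch and the holomorphic Lefschetz formula. These methods compute Euler characteristics. By themselves they determine neither the generators nor the spaces of the irregular weight $k=2$. I know of no structure theorem for any $j\ge5$.

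### New results

**Theorem A.** *Let $j\ge1$, $\ell\not\equiv j$ and $(j,\ell)\ne(1,2)$. There is a graded free resolution $0\to F_1\to F_0\to\mathcal M^\ell_j\to0$ with the following terms.*

| $j$ | $\ell$ | $F_0$ | $F_1$ |
|---|---|---|---|
| $3s+2$ | $0,1$ | $S(-5)^{3\binom{s+2}2}$ | $S(-8)^{3\binom{s+1}2}$ |
| $3s$ | $1$ | $S(-3)^{\binom s2}\oplus S(-6)^{(s^2+9s+2)/2}$ | $S(-9)^{s(s+1)}$ |
| $3s$ | $2$ | $S(-3)^{\binom{s-1}2}\oplus S(-6)^{(s^2+13s-6)/2}$ | $S(-9)^{(s-1)(s+3)}$ |
| $3s+1$ | $0$ | $S(-4)^{s(s+1)}\oplus S(-7)^{3s+3}$ | $S(-7)^{\binom s2}\oplus S(-10)^{\binom{s+2}2}$ |
| $3s+1$ | $2$ | $S(-4)^{s^2}\oplus S(-7)^{5s+1}$ | $S(-7)^{\binom s2}\oplus S(-10)^{(s^2+5s-2)/2}$ |

*In the first three rows the resolution is minimal. In the last two it is minimal up to cancelling copies of $S(-7)$.*

Theorem 1.1 of [CG1] is the case $s=0$ of the fourth row. The first row implies that for every $j$ there are no nonzero forms of weight $(j,2)$ with character $1$ or $\det$.

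**Theorem B.** *Let $\ell$ be arbitrary.*

1. *For every $j\ge2$, the module $\mathcal M^\ell_j$ is generated in weights $k\le9$, with relations generated in weights $k\le12$.*
2. *The module $\mathcal M_j^\ell$ is free if and only if $j\in\{0,2\}$ or $(j,\ell)\in\{(1,1),(1,2),(3,0),(3,2)\}$.*

Two things are not determined here. One is the number of cancellations in the last two rows when $s\ge2$. The other is the set of Betti numbers when $\ell\equiv j$.

### Method

We describe the modules by polynomials satisfying six valuation conditions. This is a variant of the description by covariants in [CG2], and it makes sense modulo $3$. There we find forms of weight $(3,0)$, which play the role of Hasse invariants. They give a decomposition modelled on Steinberg's tensor product theorem.

This controls the low weights and hence the Castelnuovo–Mumford regularity. Regularity was used to bound generators of modules of Siegel modular forms in [CGG, §19]. Characteristic $3$ has extra linear relations, and we obstruct their lifting modulo $9$.

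## 2. A polynomial model

We use the following known facts.

**(F1)** ([CG1, §7], [BG, §2].) We have $S=\mathbb C[x,y,z]$, and $\mathbb P^2=\operatorname{Proj}S$ is the Baily–Borel compactification of $\Gamma\backslash B$. The alternating group $\mathfrak A_4$ acts on modular forms. We choose coordinates so that it permutes the four forms $x+y+z$, $x-y-z$, $-x+y-z$, $-x-y+z$. The cusps are $(1:\pm1:\pm1)$. The quotient map is ramified, to order $3$, exactly over the six lines
$$\Delta:=(x^2-y^2)(y^2-z^2)(z^2-x^2)=0 .$$
There is a cusp form $\zeta\in M^1_{0,6}$ with $\zeta^3=\Delta$. We call the three coordinate points *nodes*.

**(F2)** ([CG1, (8) and §§12–13].) There are $\mathfrak A_4$-invariant forms $E\in M^1_{1,1}$ and $E'\in M^1_{1,4}$ such that $E\wedge E'$ is a nonzero constant times $\zeta$. The form $E$ is nonzero at each cusp.

**(F3)** ([BG, §2].) There are no nonzero forms with $k<0$. Forms in $M^\ell_{j,k}$ are the invariant sections of a bundle $W^\ell_{j,k}=\operatorname{Sym}^jU\otimes L^k\otimes\det^\ell$ on $B$, where $U^\vee=U\otimes L^{-1}\otimes\det$ and $K_B=L^3\otimes\det^{-1}$.

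**(F4)** ([CG1, §§3–5].) The quotient of a neighbourhood of a cusp by its unipotent stabilizer is completed by an elliptic curve $T$ of negative self-intersection. On $T$, the bundle $L$ is trivial and $U$ is an extension of trivial line bundles. The possible constant terms of forms span at most a line, and they vanish unless $\ell\equiv j$.

Introduce a fourth variable $t$, and give $x,y,z,t$ degree $1$. To the six lines attach the pairs
$$(l,m)=(y-\varepsilon z,\ t-\varepsilon x),\quad(z-\varepsilon x,\ t-\varepsilon y),\quad(x-\varepsilon y,\ t-\varepsilon z),\qquad\varepsilon=\pm1 .$$
Let $R$ be $\mathbb C$, $\mathbb Z_{(3)}$ or $\mathbb F_3$. Each pair defines a valuation on $R[x,y,z,\Delta^{-1}][t]$ by
$$v_l\Big(\sum_i G_i(x,y,z)\,m^i\Big)=\min_i\,(3\operatorname{ord}_lG_i+i).$$
For $r\in\mathbb Z$, let $N^r_{j,k}(R)$ consist of the homogeneous elements $F$ of this ring with
$$\deg F=\frac{k-j}3+2r,\qquad \deg_tF\le j,\qquad v_l(F)\ge r\ \text{ for all six }l .$$
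Put $N^r_j=\bigoplus_kN^r_{j,k}$. Then
$$N^r_{j,k}N^{r'}_{j',k'}\subset N^{r+r'}_{j+j',k+k'},\qquad \Delta N^r_{j,k}=N^{r+3}_{j,k},\qquad N^r_{j-1,k-1}=\{F\in N^r_{j,k}:\deg_tF<j\}.\tag{1}$$

Over a field, the localization of $N^r_j$ at the prime $(l)$ has basis
$$l^{\lceil (r-i)/3\rceil}m^i\qquad(0\le i\le j).\tag{2}$$
At every other height-one prime it has basis $1,t,\dots,t^j$. The module $N^r_j$ is the intersection of these localizations, so it is reflexive.

**Lemma 1.** *If $r\equiv j-\ell$, then $\mathcal M^\ell_j\cong N^r_j(\mathbb C)$ as graded $S$-modules.*

*Proof.* Restrict $E$ and $E'$ to the modular curve over one of the lines $l=0$. By [CG1, Prop. 8.4], their second components vanish, and their first components are modular forms of weights $1$ and $4$ on $\Gamma_1(3)$. Neither restriction is zero. Otherwise, by symmetry, $E/\zeta$ or $E'/\zeta$ would be holomorphic of negative weight.

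The ring of forms on $\Gamma_1(3)$ is freely generated in weights $1$ and $3$. So the ratio of the two restrictions lies in $M_3(\Gamma_1(3))$. This space is two-dimensional, so it consists of the restrictions of linear forms in $x,y,z$.

On the line $y=z$ the ratio is invariant under $(x,y,z)\mapsto(x,-y,-z)$. Hence it is a nonzero multiple of $x$, and we rescale $E'$ so that it equals $x$. Write $m=t-t_l$ for each of the six pairs. By $\mathfrak A_4$-symmetry, $E'-t_lE$ vanishes over $l=0$.

Now send $F=\sum F_it^i$ to
$$f=\zeta^{-r}\sum_iF_i\,E'^{\,i}E^{j-i}.$$
This has weight $(j,k)$ and character $\det^{j-r}$. By (F2) and Cramer's rule, every form in $M^\ell_{j,k}$ has a unique such expression with $F_i\in S[\Delta^{-1}]$.

Let $u$ be a local equation of the modular curve over $l=0$ at a general point. There $\zeta$ has order $1$, the form $l$ has order $3$, and $E$ and $(E'-t_lE)/u$ form a holomorphic frame. So $f$ is holomorphic there exactly when $v_l(F)\ge r$. ∎

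Let $\mathcal E^\ell_{j,k}$ be the sheaf on $\mathbb P^2$ associated with $\mathcal M^\ell_j$, twisted so that $H^0(\mathcal E^\ell_{j,k})=M^\ell_{j,k}$. It is reflexive, hence locally free, and $\mathcal E^\ell_{j,k+3}=\mathcal E^\ell_{j,k}(1)$.

The frame argument above is local. So away from the cusps, $\mathcal E^\ell_{j,k}$ is the sheaf of invariant sections of $W^\ell_{j,k}$. Duality for the local finite quotient maps, together with (F3), gives
$$(\mathcal E^\ell_{j,k})^\vee\otimes K_{\mathbb P^2}\cong\mathcal E^{\,j+2-\ell}_{j,\,3-j-k}$$
away from the cusps, and hence everywhere by reflexivity. Therefore
$$H^2(\mathcal E^\ell_{j,k})^\vee\cong M^{\,j+2-\ell}_{j,\,3-j-k}.\tag{3}$$

Write $j-r=3q+\ell$ with $\ell\in\{0,1,2\}$. For $F\in N^r_{j,k}$ define its normalized leading coefficient $\operatorname{lc}(F)=\Delta^qF_j$. Put
$$d=\frac{k+2j}3-2\ell,\qquad \mu=\Big\lceil\frac{j-2\ell}3\Big\rceil .$$

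**Lemma 2.** *Over $\mathbb C$ or $\mathbb F_3$, $\operatorname{lc}(F)$ is a polynomial of degree $d$. Away from the cusps, the image of the sheaf map $\operatorname{lc}$ is the ideal of functions with multiplicity at least $\mu$ at the three nodes.*

*Proof.* By (1) we may take $r=j-\ell$. Then all exponents of $l$ in (2) are nonnegative, and the one for $i=j$ is zero. This proves the assertion away from the nodes.

At $(1:0:0)$ consider the pairs $(l,m)=(y-z,t-x)$ and $(l',m')=(y+z,t+x)$. The difference $m'-m=2x$ is a unit there. So a local basis is
$$l^{\lceil(j-\ell-i)/3\rceil}\,l'^{\,\lceil(i-\ell)/3\rceil}\,m^im'^{\,j-i}\qquad(0\le i\le j).$$
Its leading coefficients are monomials in $l,l'$ of degree at least $\mu$. If $j\ge\ell$, the indices $i\equiv\ell$ and $i=j-\ell$ give all monomials of degree $\mu$. If $j<\ell$, then $\mu\in\{-1,0\}$ and the leading coefficients equal $1$. ∎

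## 3. The Hilbert polynomial

Formulas of this kind are due to [BG]. We include a short derivation in the form we need. Let $\mathcal S^\ell_{j,k}\subset\mathcal E^\ell_{j,k}$ be the subsheaf of cusp forms.

**Proposition 3.** *Write $j=3s+i$ and $k=3n+i$ with $i\in\{0,1,2\}$. Then*
$$\chi(\mathcal S^\ell_{j,k})=\tfrac12(j+1)\,n\,(n+s+i-1)+c,$$
*where $c$ is given by the following table.*

| | $\ell=0$ | $\ell=1$ | $\ell=2$ |
|---|---|---|---|
| $i=0$ | $2n-s^2-3$ | $-s(s+1)$ | $-2n-(s-1)(s+3)$ |
| $i=1$ | $-\binom{s+2}2$ | $2n-\binom{s+1}2-3$ | $-2n-\frac{s^2+5s-2}2$ |
| $i=2$ | $0$ | $0$ | $-3s-3$ |

*Moreover $\chi(\mathcal E^\ell_{j,k})$ equals $\chi(\mathcal S^\ell_{j,k})+4$ if $\ell\equiv j$, and equals $\chi(\mathcal S^\ell_{j,k})$ otherwise.*

*Proof.* The last sentence follows from (F4), since $E^j$ is nonzero at each cusp.

Let $\mathcal I$ be the ideal sheaf imposing multiplicity at least $\mu$ at the nodes and, if $\ell=0$, vanishing at the four cusps. We claim that
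$$0\to\mathcal S^{\ell-1}_{j-1,k-1}\xrightarrow{\ E\ }\mathcal S^\ell_{j,k}\xrightarrow{\ \operatorname{lc}\ }\mathcal I(d)\to0$$
is exact, where the first term is $0$ for $j=0$. Away from the cusps this follows from (1) and Lemma 2.

Near the curve $T$ of (F4), the section $E$ vanishes nowhere. So multiplication by $E$ gives an exact sequence of bundles
$$0\to W^{\ell-1}_{j-1,k-1}(-T)\to W^\ell_{j,k}(-T)\to W^\ell_{0,k+2j}(-T)\to0 .$$
Up to a constant, the second map sends $f$ to $\zeta^{j-r}F_j=\zeta^\ell\operatorname{lc}(F)$.

For $a\ge1$, the bundle $W^{\ell-1}_{j-1,k-1}(-aT)|_T$ is an iterated extension of line bundles of positive degree, so its $H^1$ vanishes. By the theorem on formal functions, the sequence stays exact when we contract $T$. It also stays exact when we take invariants under the remaining finite group. Finally, a local scalar form $\zeta^\ell g$ is cuspidal automatically if $\ell>0$, and for $\ell=0$ exactly when $g$ vanishes at the cusp. This proves the claim.

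It follows that
$$\chi(\mathcal S^\ell_{j,k})-\chi(\mathcal S^{\ell-1}_{j-1,k-1})=\frac{(d+1)(d+2)}2-\frac{3\mu(\mu+1)}2-4\delta_{\ell,0}.$$
The stated expressions vanish for $j=-1$, and substitution shows that they satisfy this recursion. ∎

The table agrees with all the modules determined in [CG1]. In the aggregate dimension formula quoted in [CG1, §10], it gives the constant $2$ for $j=3$, rather than the printed $4$. We do not use that formula.

## 4. Characteristic 3

Write $\bar N=N(\mathbb F_3)$ and $\bar S=\mathbb F_3[x,y,z]$. Let $\gamma$ be the substitution $x\mapsto y\mapsto z\mapsto x$, which fixes $t$ and $\Delta$. Over $\mathbb F_3$ define
$$A_1=\frac{yz\,t^3-x\,(y^4+y^2z^2+z^4-x^2y^2-x^2z^2)}{\Delta},\qquad A_2=\gamma A_1,\quad A_3=\gamma A_2 .$$
For each of the six pairs, the numerator of $A_1$ is congruent to $yz\,m^3$ modulo $l$. Hence $A_i\in\bar N^0_{3,0}$. Expanding modulo $3$ gives
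$$xA_1+yA_2+zA_3=0,\qquad xA_1-yA_2=1 .\tag{4}$$
The coefficient determinant of $A_1,A_2$ with respect to $t^3,1$ is $-z/\Delta$.

Let $P=\bigoplus_s P_s=\mathbb F_3[A_1,A_2,A_3]$. For a homogeneous polynomial $p$ of degree $s$,
$$p(A_1,A_2,A_3)=\Delta^{-s}p(yz,zx,xy)\,t^{3s}+(\text{terms of $t$-degree}\le3s-3).\tag{5}$$
The leading term is nonzero if $p\ne0$. So $P$ is a polynomial ring. It lies in the field $\mathcal K=\mathbb F_3(x,y,z,t^3)$.

Next put
$$C=xt^2-2yzt+x(y^2+z^2-x^2),$$
and for $i=1,2,3$ define
$$C^{(1)}_i=\gamma^{i-1}C,\qquad C_i^{(-1)}=\gamma^{i-1}\big((y^2-z^2)\,C/\Delta\big),\qquad C_i^{(0)}=t^{i-1}.$$
For $l=y\mp z$, the polynomial $C$ vanishes on $l=m=0$. For the other four lines, $C\equiv xm^2 \pmod l$. Thus $C^{(r)}_i\in\bar N^r_{2,5}$ for $r=\pm1$. The coefficient determinants with respect to $t^2,t,1$ are $-4\Delta$ for $r=1$ and $-4/\Delta$ for $r=-1$.

Let $G_s$ be defined by the exact sequence
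$$0\to\bar S\otimes P_{s-1}\xrightarrow{\ x\otimes A_1+y\otimes A_2+z\otimes A_3\ }\bar S\otimes P_s\to G_s\to0 .\tag{6}$$
Thus $G_s=\operatorname{Sym}^sG_1$.

**Proposition 4.** *For $r\in\{-1,0,1\}$, the map $(g_1,g_2,g_3)\mapsto\sum g_iC^{(r)}_i$ is an isomorphism $G_s^{\,3}\to\bar N^r_{3s+2}$.*

*Proof.* The map is well defined by (1) and (4). The module $G_s$ is locally free away from the origin, and by (6) it has depth at least $2$ at the origin. So it is reflexive, and it suffices to check the claim at primes of height one.

At such a prime one coordinate, say $z$, is a unit. Then $G_1$ is free on $A_1,A_2$.

Suppose the prime is one of the $(l)$. The $A_i$ lie in the span of $1$ and $m^3/l$. Their determinant shows that $A_1,A_2$ form a basis of this span. Likewise the determinant of the $C^{(r)}_i$ shows that they form a basis of the localization of $\bar N^r_2$. The basis (2) for $j=3s+2$ consists exactly of the products
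$$(m^3/l)^a\cdot l^{\lceil(r-b)/3\rceil}m^b\qquad(0\le a\le s,\ 0\le b\le2).$$
So the map is an isomorphism there. At any other prime the same argument applies with $l,m$ replaced by $1,t$. ∎

**Corollary 5.** *Let $r=\pm1$.*

*(a) $\bar N^r_{j,k}=0$ for $k\le2$.*

*(b) The $P$-module $V^r_4=\bigoplus_s\bar N^r_{3s+1,4}$ is free of rank two. Its generators have degrees $s=1,1$ if $r=1$, and $s=1,2$ if $r=-1$. Its $\mathcal K$-span has dimension two.*

*(c) The $P$-module $V_3^r=\bigoplus_s\bar N^r_{3s,3}$ is free on one element $\sigma^{(r)}$. Its degree is $s=3$ if $r=1$, and $s=2$ if $r=-1$.*

*(d) Let $k\in\{3,4\}$, and let $f_i\in\bar N^r_{j,k}$ satisfy $xf_1+yf_2+zf_3=0$. Then $f_i=A_i\phi$ for some $\phi\in\bar N^r_{j-3,k}$.*

*(e) The operator $\partial_t^2$ annihilates $\bar N^0_{j,7}$.*

*Proof.* (a) By (1), $\bar N^r_{j,k}\subset\bar N^r_{j+2-k,2}$. This is zero by Proposition 4.

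(b), (c) An element of $\bar N^r_{3s+2,5}$ is uniquely of the form $\sum p_iC^{(r)}_i$ with $\mathbf p=(p_1,p_2,p_3)\in P_s^3$. By (1), it lies in $V^r_4$ when its coefficient of $t^{3s+2}$ vanishes. It lies in $V^r_3$ when its coefficient of $t^{3s+1}$ vanishes as well. Put
$$\mathbf a=(A_1,A_2,A_3),\quad \mathbf b=(A_2A_3,A_3A_1,A_1A_2),\quad \mathbf c=\mathbf a\times\mathbf b,\quad\mathbf c'=(A_1^2c_1,A_2^2c_2,A_3^2c_3).$$
Here $c_1=A_1(A_2^2-A_3^2)$. Neither $\mathbf b$ nor $\mathbf c$ has a nonconstant common factor in its entries.

For $r=1$, formula (5) turns the two conditions into $\mathbf p\cdot\mathbf b=0$ and $\mathbf p\cdot\mathbf a=0$. The solutions of the first are freely generated by $(A_1,-A_2,0)$ and $(0,A_2,-A_3)$. The common solutions are $P\mathbf c$.

For $r=-1$ the conditions are $\mathbf p\cdot\mathbf c=0$ and $\mathbf p\cdot\mathbf c'=0$. By Hilbert–Burch, the solutions of the first are freely generated by $\mathbf a$ and $\mathbf b$. Since $\mathbf b\cdot\mathbf c'=0\ne\mathbf a\cdot\mathbf c'$, the common solutions are $P\mathbf b$.

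The statement about the $\mathcal K$-span holds because the $C^{(r)}_i$ form a $\mathcal K$-basis of $\mathcal K(t)$.

(d) View the $f_i$ in $\bar N^r_{3s+2,5}$. Proposition 4 and (6) give $f_i=A_i\phi$ with $\phi\in\bar N^r_{3s-1,5}$. Then $\deg_t\phi\le j-3$, and (1) applies.

(e) Here $j=3s+1$ and $\bar N^0_{j,7}\subset\bar N^0_{3s+2,8}$. By Proposition 4, an element of this space is $b_0+b_1t+b_2t^2$ with $b_0,b_1\in\mathcal K$ and $b_2\in P_s$. If its $t$-degree is at most $3s+1$, then $b_2=0$ by (5). ∎

## 5. Lifting and regularity

The module $N^r_{j,k}(\mathbb Z_{(3)})$ is cut out by rational linear conditions. It is therefore a saturated lattice of rank $\dim M^\ell_{j,k}$, and its reduction modulo $3$ injects into $\bar N^r_{j,k}$. Hence
$$\dim_{\mathbb C}M^\ell_{j,k}\le\dim_{\mathbb F_3}\bar N^r_{j,k}.\tag{7}$$
Equality holds exactly when every element of $\bar N^r_{j,k}$ lifts. In particular, Corollary 5(a) gives
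$$M^\ell_{j,k}=0\qquad\text{for }\ell\not\equiv j,\ k\le2 .\tag{8}$$

We use the following standard consequence of Castelnuovo–Mumford regularity and the Auslander–Buchsbaum formula [E, Ch. 4].

**(R)** If $H^1(\mathcal E^\ell_{j,\kappa})=H^2(\mathcal E^\ell_{j,\kappa-3})=0$, then the minimal resolution of $\mathcal M_j^\ell$ has length at most one. Its generators have weight at most $\kappa+3$, and its relations have weight at most $\kappa+6$.

**Proposition 6.** *Let $(j,\ell)$ be as in Theorem A, and let $\kappa\in\{2,3,4\}$ satisfy $\kappa\equiv j$. Then the hypotheses of* (R) *hold. Moreover, for $r=\pm1$, every element of $V^r_3$ and of $V^r_4$ lifts to $\mathbb Z_{(3)}$.*

*Proof.* By (3), $H^2(\mathcal E^\ell_{j,\kappa-3})$ is dual to a space of forms of weight $6-j-\kappa$. This weight is negative for $j\ge4$. For $j\le3$ the space vanishes by (8), except when $(j,\ell)=(3,2)$. In that case it is $M^0_{3,0}$, which is zero by [CG1, §15].

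It follows that $H^2(\mathcal E^\ell_{j,\kappa})=0$ as well. Choose $r=\pm1$ with $r\equiv j-\ell$. Then
$$\chi(\mathcal E^\ell_{j,\kappa})=h^0-h^1\le h^0\le\dim\bar N^r_{j,\kappa}.$$
By Proposition 3 and Corollary 5 the two ends agree. In the five rows of Theorem A, both equal
$$0,\qquad\binom s2,\qquad\binom{s-1}2,\qquad s(s+1),\qquad s^2,$$
respectively. So $h^1=0$, and equality holds in (7). In the excluded cases $j=0$ and $(j,\ell)=(1,2)$, the corresponding pieces of $V^r_3$ and $V^r_4$ are zero. ∎

## 6. An obstruction modulo 9

By (4), each $\phi$ in characteristic $3$ gives a linear relation among the forms $A_i\phi$. We now restrict which of these relations can lift.

Define a $\mathcal K$-bilinear form on $\mathcal K(t)$ by
$$\langle F,G\rangle=\partial_t^2(FG).$$
Its Gram matrix in the basis $1,t,t^2$ is antidiagonal with entries $2$. So it is nondegenerate.

Fix $r=\pm1$ and homogeneous elements $\phi\in V^r_3$ and $\psi\in V^{-r}_4$. By Proposition 6 we can choose lifts $\tilde\phi,\tilde\psi,\phi_i,\psi_i$ of $\phi,\psi,A_i\phi,A_i\psi$. By (4), the elements
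$$v=\tfrac13(x\phi_1+y\phi_2+z\phi_3),\qquad w=\tfrac13(x\psi_1+y\psi_2+z\psi_3)$$
are integral. A bar denotes reduction modulo $3$.

**Lemma 7.** $\langle\bar v,\psi\rangle=\langle\phi,\bar w\rangle$.

*Proof.* The elements $g_i=\frac13(\tilde\psi\phi_i-\tilde\phi\psi_i)$ are integral. They lie in $N^0_{J,7}(\mathbb Z_{(3)})$ for a suitable $J$. So $\partial_t^2\bar g_i=0$ by Corollary 5(e). Now reduce the identity
$$xg_1+yg_2+zg_3=\tilde\psi v-\tilde\phi w$$
modulo $3$ and apply $\partial_t^2$. ∎

Denote the common value by $[\phi,\psi]$. The first expression does not involve the lifts $\psi_i$ and is $P$-linear in $\psi$. The second does not involve the lifts $\phi_i$ and is $P$-linear in $\phi$. So $[\ ,\ ]$ is well defined and $P$-bilinear.

If the triple $(A_i\phi)$ lifts to a relation in characteristic zero, we may take $v=0$, and so $[\phi,\cdot\,]=0$. Likewise, if $(A_i\psi)$ lifts to a relation, then $[\,\cdot,\psi]=0$.

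**Lemma 8.** *The map $[\sigma^{(r)},\cdot\,]$ is nonzero on $V^{-r}_4$.*

*Proof.* Write $\sigma=\sigma^{(r)}\in\bar N^r_{j_0,3}$, where $j_0=9$ for $r=1$ and $j_0=6$ for $r=-1$. By Corollary 5(e), $\sigma$ is orthogonal to $V^{-r}_4$ under $\langle\ ,\ \rangle$. By Corollary 5(b), the orthogonal complement of $V_4^{-r}$ is therefore exactly $\mathcal K\sigma$. So we must show that $\bar v\notin\mathcal K\sigma$ when $\phi=\sigma$.

We first choose the lifts. By Corollary 5(a), $\operatorname{lc}$ is injective in weight $3$. By Lemma 2, $\operatorname{lc}(\sigma)$ is a cubic with double points at the nodes. We may thus assume $\operatorname{lc}(\sigma)=xyz$. In particular $\gamma\sigma=\sigma$ and $\deg_t\sigma=j_0$.

Again by Lemma 2, $\operatorname{lc}$ maps $N^r_{j_0+3,3}(\mathbb Z_{(3)})$ into the quintics with triple points at the nodes. These form the lattice spanned by
$$xy^2z^2,\qquad x^2yz^2,\qquad x^2y^2z .$$
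Modulo $3$, these monomials are the $\operatorname{lc}(A_i\sigma)$, and the $A_i\sigma$ lift. By Nakayama's lemma, $\operatorname{lc}$ maps onto this lattice.

Choose $\phi_1$ with $\operatorname{lc}(\phi_1)=xy^2z^2$ exactly, and put $\phi_2=\gamma\phi_1$ and $\phi_3=\gamma\phi_2$. By injectivity of $\operatorname{lc}$ modulo $3$, each $\phi_i$ lifts $A_i\sigma$. With this choice,
$$\gamma v=v,\qquad\operatorname{lc}(v)=x^2y^2z^2 .$$

Suppose $\bar v\in\mathcal K\sigma$. The elements $\bar v$ and $xA_1\sigma$ of $\bar N^r_{j_0+3,6}$ have the same leading coefficient. So their difference has $t$-degree less than $j_0+3$. It lies in $\mathcal K\sigma$, so it is zero or has $t$-degree congruent to $j_0$ modulo $3$. By (1), it therefore lies in $\bar N^r_{j_0,3}=\mathbb F_3\sigma$.

Thus $\bar v=(xA_1+c)\sigma$ with $c\in\mathbb F_3$. Applying $\gamma$ gives $xA_1=yA_2$, which contradicts (4). ∎

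Let $b_{j,k}^\ell$ be the dimension of the space of triples $f_1,f_2,f_3\in M^\ell_{j,k}$ with $xf_1+yf_2+zf_3=0$.

**Proposition 9.** *If $\ell\ne0$, then $b^\ell_{3s,3}=0$. If $\ell\ne1$, then $b^\ell_{3s+1,4}\le\binom s2$.*

*Proof.* The relations over $\mathbb Z_{(3)}$ form a saturated lattice of rank $b^\ell_{j,k}$. Its reduction injects into the relations over $\mathbb F_3$, which are described by Corollary 5(d).

In weight $3$, a nonzero reduced relation has the form $(A_ih\sigma^{(r)})_i$ with $0\ne h\in P$. Since it lifts, $h\,[\sigma^{(r)},\cdot\,]=0$. This contradicts Lemma 8.

In weight $4$, choose $r=\pm1$ with $-r\equiv j-\ell$. A reduced relation has the form $(A_i\psi)_i$, where $\psi\in V_4^{-r}$ has degree $s-1$ and $[\sigma^{(r)},\psi]=0$.

Write $V^{-r}_4=P\psi'\oplus P\psi''$ with homogeneous generators. By Lemma 8 we may number them so that $[\sigma^{(r)},\psi']\ne0$. Then the kernel of $[\sigma^{(r)},\cdot\,]$ projects injectively to $P\psi''$. Since $\psi''$ has degree at least $1$, the part of this kernel in degree $s-1$ has dimension at most $\dim P_{s-2}=\binom s2$. ∎

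## 7. Proof of Theorem A

Let $\kappa$ be as in Proposition 6, and consider the minimal resolution of $\mathcal M^\ell_j$. By (8) and (R), its generators have weights $\kappa$ and $\kappa+3$. Its relations have weights $\kappa+3$ and $\kappa+6$.

By regularity, $H(k):=\dim M^\ell_{j,k}$ equals $\chi(\mathcal E^\ell_{j,k})$ for $k\ge\kappa$. Put $b=b^\ell_{j,\kappa}$. Counting dimensions in weights $\kappa$ and $\kappa+3$ shows that the minimal resolution has
$$F_0=S(-\kappa)^{H(\kappa)}\oplus S(-\kappa-3)^{H(\kappa+3)-3H(\kappa)+b},\qquad F_1=S(-\kappa-3)^b\oplus S(-\kappa-6)^e .$$
Since the module has rank $j+1$,
$$e=H(\kappa+3)-2H(\kappa)-(j+1).$$

If $\kappa=2$, then $H(\kappa)=0$ and so $b=0$. If $\kappa=3$, then $b=0$ by Proposition 9. Substituting the values from Proposition 3 gives the first three rows.

If $\kappa=4$, then $b\le\binom s2$ by Proposition 9. Proposition 3 gives
$$H(7)-3H(4)=\begin{cases}3s+3-\binom s2,&\ell=0,\\[2pt]5s+1-\binom s2,&\ell=2.\end{cases}$$
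Adding $\binom s2-b$ copies of the identity map $S(-7)\to S(-7)$ gives the last two rows. ∎

**Remark.** The proof also identifies the generators of lowest weight. For $j=3s+2$ they are lifts of the products of the $C^{(r)}_i$ with the monomials of degree $s$ in $A_1,A_2,A_3$. For $j=3s$ and $\ell\neq0$, the map $\operatorname{lc}$ identifies $M^\ell_{j,3}$ with the span of the monomials $xyz\,(yz)^a(zx)^b(xy)^c$ with $a+b+c=s-1-\ell$.

## 8. Proof of Theorem B

**Lemma 10.** *For all $j$ and $\ell$, and all $k\ge4$, we have $H^1(\mathbb P^2,\mathcal E^\ell_{j,k})=0$.*

*Proof.* The bundle $U\oplus L$ is the pullback of the Hodge bundle [CG2, §3], which is Nakano semipositive by Griffiths' curvature formula. Tensor products and orthogonal holomorphic direct summands inherit this property. So $\operatorname{Sym}^jU$ is Nakano semipositive.

The curvature of $L$ is an invariant complete Kähler form $\omega$ on $B$. For $k\geq4$, the bundle
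$$W^\ell_{j,k}\otimes K_B^{-1}=\operatorname{Sym}^jU\otimes L^{k-3}\otimes{\det}^{\ell+1}$$
therefore has Nakano curvature at least $\omega\otimes\mathrm{Id}$.

Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index. We apply the $L^2$ existence theorem on the complete Kähler manifold $\Gamma'\backslash B$ [D, Ch. VIII, §4]. It says that every square-integrable $\bar\partial$-closed $(0,1)$-form with values in $W^\ell_{j,k}$ is $\bar\partial$-exact.

Represent a class in $H^1(\mathbb P^2,\mathcal E^\ell_{j,k})$ by a Čech cocycle. Choose the analytic cover so that a small neighbourhood of each cusp meets only one member. A partition of unity turns the cocycle into an invariant $\bar\partial$-closed $(0,1)$-form on $B$ with compact support modulo $\Gamma$.

Solve the $\bar\partial$-equation on $\Gamma'\backslash B$ and average over $\Gamma/\Gamma'$. This writes the cocycle as the coboundary of a cochain that is holomorphic away from the cusps. The cochain extends over the cusps by Hartogs' theorem, since $\mathcal E^\ell_{j,k}$ is locally free. ∎

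*Proof of part 1.* For $\ell\not\equiv j$, use Theorem A. For $\ell\equiv j$, choose $\kappa\in\{4,5,6\}$ with $\kappa\equiv j$. Since $j\ge2$, this choice gives $6-j-\kappa<0$. Hence $H^2(\mathcal E^\ell_{j,\kappa-3})=0$ by (3) and (F3). Lemma 10 and (R) now give generators of weight at most $\kappa+3\le9$ and relations of weight at most $\kappa+6\le12$.

*Proof of part 2.* The listed modules are free by [CG1, §§7, 13–15], except for $\mathcal M^2_3$. Theorem A gives $\mathcal M^2_3\cong S(-6)^4$.

Conversely, suppose $\mathcal M^\ell_j$ is free. Then $\mathcal E^\ell_{j,k}$ is a sum of line bundles on $\mathbb P^2$, so $\chi(\mathcal E^\ell_{j,k})\ge0$ for all $k\equiv j$. Proposition 3 gives a negative value in each of the following cases:

- $j=3s$, at $n=0$: for $\ell=1$ and $s\ge1$, and for $\ell\in\{0,2\}$ and $s\ge2$.
- $j=3s+1$, at $n=0$: for $\ell=0$ and $s\ge0$, and for $\ell=2$ and $s\ge1$.
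- $j=3s+1$, at $n=-1$: for $\ell=1$ and $s\ge1$.
- $j=3s+2$, at $n=-1$: for all $\ell$ and $s\ge1$.

These are exactly the pairs not listed in the theorem. ∎
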